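\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{note}[theorem]{Note}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Diameters of universal covers of geodesic spaces with finite fundamental group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a closed Riemannian $3$-manifold has fundamental group of finite order $m\geq2$, then the diameter of its universal cover is at most $C\log m$ times its own diameter, and that this is optimal up to the constant for every $m$. This answers a question of Petrunin in dimension three. The same bound holds in any dimension when the fundamental group is abelian. We also prove a bound polynomial in $\log m$ for solvable groups and, more generally, for all groups in which some fixed finite group does not appear as a section. For the remaining groups we reduce such a bound to Babai's conjecture on finite simple groups. The best previous bound was $m^{o(1)}$.
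\end{abstract}

\section{Introduction}

Throughout, $X$ is a compact geodesic space which has a simply connected cover $\widetilde X$, for example a closed Riemannian manifold or a finite polyhedron. We assume that $\pi_1(X)$ has finite order $m\geq2$, give $\widetilde X$ the lifted length metric, and write
\[
\kappa(X)=\frac{\diam\widetilde X}{\diam X},\qquad L=1+\lceil\log_2m\rceil .
\]

Answering a question of Nabutovsky, Ivanov \cite{Iv} proved that passing to a connected $m$-fold cover multiplies the diameter by at most $m$. Covers of the circle show that this is sharp. They are not simply connected, however, and for universal covers one expects a much smaller factor. In 2009 Petrunin asked the following.

\begin{question}[\cite{Pe}]\label{Q}
How large can $\kappa(M)$ be for a closed Riemannian manifold $M$, in terms of $m$ or of the group $\pi_1(M)$?
\end{question}

Zamora \cite{Za} proved that $\kappa(X)\leq4\sqrt m$. As explained in the same article, the theorem of Benjamini, Finucane and Tessera \cite{BFT} on scaling limits of vertex-transitive graphs gives the ineffective bound $\kappa(X)=o(m^\varepsilon)$ for every $\varepsilon>0$. We know of no better bound in the literature, even for cyclic groups. Our first results determine the exact order of growth for abelian groups and in dimension three, the first dimension in which $m$ is unbounded. Below, $c$ and $C$ denote positive absolute constants.

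\begin{theorem}\label{Abelian}
If $\pi_1(X)$ has an abelian subgroup of index $j$, then $\kappa(X)\leq Cj\log m$.
\end{theorem}

\begin{theorem}\label{Lens}
For every $m\geq2$, the lens space of type $(m,1)$ has a Riemannian metric with $\kappa\geq c\log m$.
\end{theorem}

\begin{cor}\label{Three}
The supremum of $\kappa(M)$ over closed Riemannian $3$-manifolds with $|\pi_1(M)|=m$ lies between $c\log m$ and $C\log m$.
\end{cor}

Indeed, by Perelman's work \cite{MT} such a fundamental group embeds in $SO(4)$, so by Jordan's theorem it has an abelian subgroup of bounded index.

For general groups the bound $C\log m$ is false (Note \ref{Coxeter}), and the most one can hope for is a power of $\log m$. Recall that a \textit{section} of a group is a quotient of a subgroup. The next theorem gives such a bound in every class of finite groups closed under sections, except the class of all finite groups.

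\begin{theorem}\label{Polylog}
For every finite group $F$ there is a constant $C_F$ such that $\kappa(X)\leq L^{C_F}$ whenever $\pi_1(X)$ has no section isomorphic to $F$. If $\pi_1(X)$ is solvable, then $\kappa(X)\leq CL^{13}$.
\end{theorem}

For a finite group $T$, let $\diam T$ be the largest diameter of a connected Cayley graph of $T$. Let $\beta(G)$ be the maximum of $\diam T$ over the nonabelian composition factors of $G$ (or $1$ if there are none), and let $\delta(n)$ be its maximum over transitive permutation groups of degree at most $n$.

\begin{theorem}\label{General}
For every $X$ we have $\kappa(X)\leq CL^{26}\,\beta(\pi_1(X))^2\,\delta(L)$.
\end{theorem}

Helfgott and Seress \cite{HS} proved that $\delta(n)\leq\exp(C(\log n)^5)$. Babai's conjecture \cite{BS} asserts that $\diam T\leq(\log|T|)^C$ for nonabelian simple groups $T$, and by \cite{EMST} it implies that $\delta(n)\leq n^{C}$. So Babai's conjecture implies $\kappa(X)\leq L^C$ for all $X$. We do not prove this last bound unconditionally, and for unrestricted groups Question \ref{Q} remains open.

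Our starting point is the argument by which Rodr\'iguez Mart\'in \cite{Ro} showed that a simply connected length space cannot be Gromov-Hausdorff close to the circle. A loop can be copied into a nearby space, two copies are joined by a ladder of small loops, and so homotopies can be copied too. In Section \ref{SLoops} we copy loops from $\widetilde X$ to an orbit of $\pi_1(X)$. This shows, for instance, that a slowly varying homomorphism from $\pi_1(X)$ to a circle cannot wind around it. The remaining work is to produce such forbidden maps when $\kappa(X)$ is large. Their targets are flat tori in Section \ref{SAbelian}, where we prove Theorems \ref{Abelian} and \ref{Lens}, and groups of Euclidean motions in Section \ref{SSolvable}. Section \ref{SGeneral} deals with nonabelian composition factors and proves Theorems \ref{Polylog} and \ref{General}. It uses the classification of finite simple groups, which is not needed for solvable groups.

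\begin{remark}
The closest algebraic work is that of Eberhard, Maini, Sabatini and Tracey \cite{EMST}. They bound $\diam G$ in terms of $\log|G|$, the diameters of the composition factors, and the exponents of the normal abelian sections. These exponents can be as large as $m$, and our main point is that simple connectivity removes them. Following short generators down the derived series is an idea from the work of Milnor \cite{Mi} and Wilson \cite{Wi} on growth. Separating simple factors by iterated commutators comes from \cite{BS}, and shrinking supports by commutators with random conjugates is used in \cite{BBS}. Logarithmic examples with cyclic fundamental group go back to the discussion in \cite{Pe}; we include Theorem \ref{Lens} in order to have them on $3$-manifolds and for all $m$.
\end{remark}

\section{From loops to local homomorphisms}\label{SLoops}

From now on $G$ is a group of order at most $2^L$, where $L\geq2$, with a generating set $S=S^{-1}\ni1$. We write $|g|$ for the word length, $B(r)=\{g;|g|\leq r\}$, and $\ell(Y)=\max_{y\in Y}|y|$ for $Y\subseteq G$. Quotients of $G$ are always given the image of $S$. We put ${}^gx=gxg^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Implied constants are absolute unless we say otherwise.

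\begin{definition}
Let $U\leq G$. A map $\phi$ from $U\cap B(r)$ to a group is an \textit{$r$-local homomorphism} on $U$ if $\phi(xy)=\phi(x)\phi(y)$ for all $x,y\in U$ with $|x|+|y|\leq r$. We say $(G,S)$ is \textit{rigid} if $\phi(S)$ generates a finite group for every $2$-local homomorphism $\phi$ on $G$.
\end{definition}

Quotients of a rigid group are rigid, since quotient maps do not increase lengths.

The following lemma is a form of Macbeath's theorem \cite{Ma}. We prove it with the ladder argument of \cite[Section 2]{Ro}.

\begin{lemma}\label{Transfer}
Let a finite group $G$ act by isometries on $\widetilde X$, and suppose that the open balls $U_g$ of radius $D$ around the points $gx_0$ of an orbit cover $\widetilde X$. Then $S=\{g;U_g\cap U_1\neq\varnothing\}$ generates $G$, the pair $(G,S)$ is rigid, and
\begin{equation}\label{DiamWord}
\diam\widetilde X\leq2D(\ell(G)+1).
\end{equation}
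\end{lemma}

\begin{proof}
The set $S$ generates because $\widetilde X$ is connected, and (\ref{DiamWord}) holds because $d(x_0,sx_0)<2D$ for $s\in S$.

Let $\phi$ be a $2$-local homomorphism and $\alpha$ a loop based at $x_0$. A \textit{copy} of $\alpha$ is a sequence $1=g_0,g_1,\dots,g_k=1$ together with a subdivision $0=t_0<\dots<t_{k+1}=1$ such that $\alpha([t_i,t_{i+1}])\subseteq U_{g_i}$. Its \textit{value} is $\phi(g_0^{-1}g_1)\cdots\phi(g_{k-1}^{-1}g_k)$.

Any two copies $(g_i),(h_i)$ of $\alpha$ have the same value. Indeed, after repeating terms we may assume that they use the same subdivision. The balls indexed by $g_{i-1},g_i,h_{i-1},h_i$ then all contain $\alpha(t_i)$, so
\[
\phi(g_{i-1}^{-1}g_i)\,\phi(g_i^{-1}h_i)=\phi(g_{i-1}^{-1}h_i)=\phi(g_{i-1}^{-1}h_{i-1})\,\phi(h_{i-1}^{-1}h_i),
\]
and these identities telescope. A copy of $\alpha$ is also a copy of all based loops uniformly close to $\alpha$. So the value is constant along homotopies, and it is always $1$ because $\widetilde X$ is simply connected. As balls are path connected, the partial products of any relation $s_1\cdots s_k=1$ form a copy of some loop. Thus $\phi|_S$ extends to a homomorphism on the finite group $G$.
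\end{proof}

By a \textit{character} of an abelian group we mean a homomorphism to the circle $\R/\Z$. We say a character $\chi$ of $A\leq G$ is \textit{$\lambda$-slow} if $\chi(a)$ is at distance $<\frac13$ from $0$ for all $a\in A\cap B(\lambda)$. In that case its lift to $\left(-\frac13,\frac13\right)$ is a $\lambda$-local homomorphism to $\R$, since the defect of additivity is an integer of absolute value $<1$.

\begin{lemma}\label{Circle}
Let $A_0\leq A\leq G$ with $A$ abelian. If every $\lambda$-slow character of $A$ vanishes on $A_0$, then $\ell(A_0)\leq8L^2\lambda$. In particular, if $G$ is abelian and rigid then $\ell(G)\leq16L^2$.
\end{lemma}

\begin{proof}
Let $Y=A\cap B(\lambda)$. As $(5/4)^4>2$, there is $k<4L$ with $|Y^{k+1}|\leq\frac54|Y^k|$. The uniform probability measure $\mu$ on $Y^k$ is then at $\ell^1$-distance at most $\frac12$ from its translate by any $y\in Y$. If $\chi$ does not vanish on $A_0$, then $|e^{2\pi i\chi(y)}-1|\geq\sqrt3$ for some $y\in Y$, and hence $|\widehat\mu(\chi)|<\frac13$. All Fourier coefficients of $\mu$ are real, so for $a\in A_0$ we get
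\[
|A|\,\mu^{*2L}(a)=\sum_\chi\widehat\mu(\chi)^{2L}e^{2\pi i\chi(a)}\geq1-2^L9^{-L}>0 .
\]
Thus $a\in Y^{2Lk}$. For the last statement, rigidity forces the lift of a $2$-slow character of $G$ to vanish on $S$.
\end{proof}

\section{Proof of Theorems \ref{Abelian} and \ref{Lens}}\label{SAbelian}

To improve $16L^2$ to $O(L)$ we replace the circle by a torus. For a discrete subgroup $\Gamma\subseteq\R^d$, let $\det\Gamma$ be its covolume in its linear span, with $\det0=1$, and let $\Gamma^*$ be its dual lattice in that span. A sublattice of $\Lambda$ is \textit{primitive} if it is the intersection of $\Lambda$ with a subspace. Primitive sublattices satisfy (see \cite{Gr})
\begin{equation}\label{Submod}
\det(\Gamma\cap\Gamma')\det(\Gamma+\Gamma')\leq\det\Gamma\det\Gamma'.
\end{equation}
A lattice is \textit{stable} if it has determinant $1$ and all its sublattices have determinant $\geq1$. Regev and Stephens-Davidowitz \cite[Section 6]{RS} proved that a stable lattice of rank $d$ has covering radius at most $2\sqrt d$ times the largest isotropic constant of a symmetric convex body of dimension $\leq d$. Klartag and Lehec \cite{KL} proved that isotropic constants are universally bounded. So the covering radius is $O(\sqrt d)$. We need the following consequence.

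\begin{lemma}\label{Covering}
If all sublattices of a full lattice $\Lambda\subseteq\R^d$ have determinant $\geq1$, then $\Lambda^*$ has covering radius $O(\sqrt d)$.
\end{lemma}

\begin{proof}
The successive quotients of the canonical filtration of $\Lambda^*$ (see \cite{Gr,RS}) are stable lattices, of ranks $d_1,\dots,d_k$, scaled by factors $\alpha_1<\dots<\alpha_k$. The dual of the last quotient is a sublattice of $\Lambda$ of determinant $\alpha_k^{-d_k}$, so all $\alpha_i$ are $\leq1$. The squared covering radius of $\Lambda^*$ is at most the sum of those of the quotients, which is $O(\sum d_i)$.
\end{proof}

\begin{prop}\label{Linear}
If $G$ is abelian and rigid, then $\ell(G)=O(L)$.
\end{prop}

Given a list $Z=(z_1,\dots,z_d)$ of elements of $B(2)$ which generate $G$, let $\Lambda_Z$ be the lattice of vectors $v\in\R^d$ that are congruent modulo $\Z^d$ to $(\chi_v(z_1),\dots,\chi_v(z_d))$ for some character $\chi_v$ of $G$. This character is unique. The lattice $\Lambda_Z$ contains $\Z^d$ with index $|G|$, so all its sublattices have determinant $\geq2^{-L}$. Its dual is the lattice of relations
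\[
\Lambda_Z^*=\{n\in\Z^d;z_1^{n_1}\cdots z_d^{n_d}=1\}.
\]
Put $w(\Gamma)=4^{\rk\Gamma}\det\Gamma$, and note that $w$ also satisfies (\ref{Submod}).

\begin{claim}\label{Greedy}
There is such a list with $d\leq3L$ and $w(\Gamma)\geq1$ for all $\Gamma\leq\Lambda_Z$.
\end{claim}

\begin{proof}
Start with at most $L$ elements of $S$ which generate $G$. Let $\Gamma\leq\Lambda_Z$ minimize $w$ and have the least possible rank $k$ among minimizers. It is primitive, and
\[
\Psi(Z):=\log_2w(\Gamma)-\frac k2\in[-L,0].
\]
If $\Gamma=0$ we are done. So it suffices to show that, if $\Gamma\neq0$, then adding one element to $Z$ can increase $\Psi$ by at least $\frac12$.

Let $E$ be the span of $\Gamma$. For a primitive vector $u\in\Gamma^*$ we have $\det(\Gamma\cap u^\perp)=\|u\|\det\Gamma$, so the choice of $\Gamma$ gives $\|u\|>4$. In other words, the flat torus $E/\Gamma^*$ has no essential loops of length $\leq4$. Define a homomorphism $\theta:G\to E/\Gamma^*$ by $\langle v,\theta(g)\rangle=\chi_v(g)$ for $v\in\Gamma$. It is nontrivial, because $\det\Gamma<1$ implies $\Gamma\not\subseteq\Z^d$. If all points of $\theta(B(2))$ had lifts to $E$ of norm $\leq1$, these lifts would form a $2$-local homomorphism, and rigidity would make $\theta$ trivial. So there is $z\in B(2)$ such that every lift of $\theta(z)$ has norm $>1$.

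Let $Z'$ be $Z$ followed by $z$, and let $\Gamma'\leq\Lambda_{Z'}$ be a minimizer of $w$ of least rank. The coordinate projection $p:\Lambda_{Z'}\to\Lambda_Z$ is onto, with kernel $\Z e_{d+1}$. Taking preimages under $p$ multiplies $w$ by $4$. So $\widehat\Gamma=p^{-1}(\Gamma)$ satisfies $w(\Gamma'+\widehat\Gamma)\geq w(\widehat\Gamma)$, and (\ref{Submod}) gives $w(\Gamma'\cap\widehat\Gamma)\leq w(\Gamma')$. By the choice of $\Gamma'$, this means that $\Gamma'\subseteq\widehat\Gamma$. There are four cases.
\begin{itemize}
\item $p$ is not injective on $\Gamma'$. Then $w(\Gamma')\geq4w(p\Gamma')\geq4w(\Gamma)$ and $\rk\Gamma'\leq k+1$.
\item $p$ is injective on $\Gamma'$ and $\rk\Gamma'<k$. Then $w(\Gamma')\geq w(p\Gamma')\geq w(\Gamma)$.
\item $p$ maps $\Gamma'$ isomorphically to a proper subgroup of $\Gamma$ of rank $k$. Then $w(\Gamma')\geq2w(\Gamma)$.
\item $p$ maps $\Gamma'$ isomorphically to $\Gamma$. Then $\Gamma'=\{(v,\langle v,u\rangle);v\in\Gamma\}$ for a lift $u$ of $\theta(z)$, so $w(\Gamma')=\sqrt{1+\|u\|^2}\,w(\Gamma)\geq\sqrt2\,w(\Gamma)$.
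\end{itemize}
In each case $\Psi(Z')\geq\Psi(Z)+\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Linear}]
Take $Z$ as in Claim \ref{Greedy} and apply Lemma \ref{Covering} to $4\Lambda_Z$. Every coset of $\Lambda_Z^*$ in $\Z^d$ then contains a vector $n$ of Euclidean norm $O(\sqrt d)$. So every element of $G$ equals $z_1^{n_1}\cdots z_d^{n_d}$ with $\sum|n_i|=O(d)=O(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Abelian}]
Apply Lemma \ref{Transfer} to $\pi_1(X)$ with $D=2\diam X$. If $A$ is a subgroup of index $j$, each coset of $A$ contains an element of length $<j$, so the balls of radius $2jD$ around the points of $Ax_0$ cover $\widetilde X$. If $A$ is abelian, Lemma \ref{Transfer} and Proposition \ref{Linear} applied to $A$ give $\diam\widetilde X=O(jDL)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lens}]
As $\kappa\geq1$, we may assume that $m$ is large. The binary expansion of $m$ gives integers $1=m_0<\dots<m_k=m$, with $k\leq2\log_2m$, such that each $m_i$ is $2m_{i-1}$ or $m_{i-1}+1$. Accordingly, present $\Z/m$ by generators $a_0,\dots,a_k$, relations $a_i=a_{i-1}^2$ or $a_i=a_{i-1}a_0$, and the relation $a_k=1$. At most $\binom{2k+2+r}{r}$ elements have word length $\leq r$, so some element has word length $\geq c\log m$.

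Let $Y_0$ be the presentation complex, and let $b$ be the class of the second factor in $Y_0\times\mathbb S^1$. Form $Y$ by attaching a solid torus $W$ along the torus $a_0\times\mathbb S^1$, with meridian $a_0b^{-1}$. Then $\pi_1(Y)=\Z/m$. The complex $Y$ has one $0$-cell, and its cells are attached according to finitely many patterns, independently of $m$. So we can triangulate it with $O(1)$ simplices in each closed cell. Making all simplices regular with unit edges, we get $\diam Y=O(1)$. Assign to each vertex of the triangulation of $\widetilde Y$ the word length of some $0$-cell of the smallest closed cell containing it, and extend affinely. This function is $O(1)$-Lipschitz. Hence some element of $\pi_1(Y)$ is not represented by any based loop shorter than $c\log m$.

Let $h:D^2\to Y_0$ be a nullhomotopy of $a_0^m$. The lens space $M$ is obtained from $D^2\times\mathbb S^1$ by attaching a solid torus with meridian $[\partial D^2]\,b^{-m}$. The map $h\times\mathrm{id}$ sends this meridian to $a_0^mb^{-m}$, which is trivial in the aspherical space $W$. So it extends to a map $M\to Y$, which is onto on fundamental groups. By Ferry and Okun \cite{FO} (see also \cite{Wa}), a compact geodesic polyhedron which receives such a map from a closed manifold of dimension $\geq3$ is a Gromov-Hausdorff limit of Riemannian metrics on that manifold.

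Choose $\varepsilon\in(0,1)$ so that loops of diameter $<4\varepsilon$ in $Y$ are contractible. Choose a Riemannian metric on $M$, and isometric embeddings of $M$ and $Y$ in a common space, at Hausdorff distance $<\frac\varepsilon{10}$ and with base points that close. By \cite[Theorem 2.2]{Ro} there is a surjection $\pi_1(M)\to\pi_1(Y)$ which sends $[\alpha]$ to $[\alpha']$ whenever $d(\alpha(t),\alpha'(t))<2\varepsilon$ for all $t$. Each class of $\pi_1(M)$ contains a loop $\alpha$ of length $\leq\diam\widetilde M$. Cut $\alpha$ into as few arcs of length $\leq\varepsilon$ as possible, move their endpoints to $Y$, and join them by geodesics. This gives a loop $\alpha'$ as above of length at most $\frac65(\diam\widetilde M+\varepsilon)$. So $\diam\widetilde M\geq c\log m$, while $\diam M=O(1)$.
\end{proof}

\begin{note}\label{Coxeter}
The Coxeter presentation of the symmetric group $S_n$ has relators of length $\leq6$ and word diameter $\binom n2$. Metrized as above, its presentation complex has $\kappa\geq c(\log m/\log\log m)^2$, where $m=n!$ (cf. the discussion in \cite{Pe}). So a bound $L^C$ for all groups would need $C\geq2$.
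\end{note}

\section{Solvable normal subgroups of rigid groups}\label{SSolvable}

We say a subgroup is \textit{$r$-generated} if it is generated by elements of length $\leq r$. We begin with some standard facts.

\begin{lemma}\label{Short}
\begin{enumerate}
\item[(a)] If $N$ is $r$-generated and every coset of $U\leq N$ in $N$ meets $B(p)$, then $U$ is $(2p+r)$-generated.
\item[(b)] The normal closure of $Y\subseteq G$ is generated by $\{{}^gy;y\in Y,|g|\leq L\}$. So if $Y,Y'$ generate normal subgroups $K,K'$, then $[K,K']$ is generated by $\{{}^g[y,y'];y\in Y,y'\in Y',|g|\leq L\}$.
\item[(c)] The intersection of at most $L$ normal $r$-generated subgroups contains a normal, $O(L^2(r+L))$-generated subgroup of $G$ which contains all perfect subgroups of the intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Schreier's lemma. For (b), the chain of subgroups $\langle{}^gy;y\in Y,|g|\leq t\rangle$ repeats a term for some $t\leq L$, and that term is normalized by $S$. For (c), group the subgroups in pairs, replace each pair by its commutator subgroup, and repeat. There are at most $\lceil\log_2L\rceil$ rounds, and by (b) each one replaces $r$ by $4r+2L$.
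\end{proof}

The next proposition is the main step. It fails without rigidity, as dihedral groups generated by two reflections show. Since it makes no assumption on $\ell(G/N)$, we will be able to apply it to all the layers of a derived series without multiplying the losses.

\begin{prop}\label{Key}
Let $G$ be rigid, let $r\geq L$, and let $A\leq N$ be $r$-generated normal subgroups of $G$ with $A$ abelian. Suppose that either
\begin{enumerate}
\item[(i)] $N/A$ is abelian, or
\item[(ii)] every coset of $A$ in $N$ meets $B(r)$.
\end{enumerate}
Then $\ell([A,N])=O(L^4r)$.
\end{prop}

We may assume that $r$ is an integer. Put $t=1000r$ and $\lambda=3(L+1)(L+2)t$. Fix a $\lambda$-slow character $\chi$ of $A$, and let $\phi$ be its lift to $\R$. By Lemma \ref{Circle}, it is enough to prove that $\chi$ is invariant under conjugation by $N$.

\begin{claim}\label{Linearize}
There are a Euclidean space $V$ of dimension $\leq L$, a $\frac t2$-local homomorphism $\rho$ from $G$ to $O(V)$ and a $t$-local homomorphism $\tau$ from $A$ to $V$ such that:
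\begin{itemize}
\item $\rho(a)=1$ for $a\in A\cap B(t/2)$;
\item $\tau({}^ga)=\rho(g)\tau(a)$ for $a\in A$ and $g\in G$ with $2|g|+|a|\leq t$;
\item on $A\cap B(t)$, the map $\phi$ is the composition of $\tau$ with a linear functional.
\end{itemize}
\end{claim}

\begin{proof}
For $j=1,\dots,L+2$, consider the matrix $(\phi({}^ga))$ with rows $g\in B(jt)$ and columns $a\in A\cap B(jt)$. Among any $L+1$ elements of $A$ there are two different subsets with the same product. By the choice of $\lambda$, the two corresponding sums of columns are equal. So all these matrices have rank $\leq L$. Hence two consecutive ones have the same rank, say those with $jt=u$ and $jt=u+t$.

For $a\in A\cap B(u+t)$, let $\tau(a)$ be the function $g\mapsto\phi({}^ga)$ on $B(u+t)$, and let $V$ be the span of these functions. Then $\tau$ restricts to a $t$-local homomorphism, and $\phi(a)=\tau(a)(1)$. The equality of ranks says that $V$ is spanned by the $\tau(a)$ with $|a|\leq u$, and that elements of $V$ are determined by their values on $B(u)$.

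For $|h|\leq\frac t2$ and $f\in V$, let $\rho(h)f$ be the element of $V$ which agrees with $g\mapsto f(gh)$ on $B(u)$. It exists by linearity, because for $f=\tau(a)$ with $|a|\leq u$ we can take $\tau({}^ha)$. More generally, $\rho(h)\tau(a)=\tau({}^ha)$ whenever $a,{}^ha\in B(u+t)$. It follows that $\rho$ is a $\frac t2$-local homomorphism to $GL(V)$, trivial on $A\cap B(t/2)$. By rigidity its values lie in a finite group, so they preserve an inner product.
\end{proof}

Let $V_k$ be the subspace fixed by $\rho(N\cap B(r+2k))$. For some $k\leq L$ we have $V_k=V_{k+1}$, and then $V_k$ is invariant under $\rho(S)$. Let
\[
\Sigma=N\cap B(r+2k)\subseteq B(3r),\qquad W=V_k^\perp,
\]
and let $\bar\tau$ be the orthogonal projection of $\tau$ to $W$. We write $gv$ for $\rho(g)v$. No nonzero vector of $W$ is fixed by all of $\Sigma$.

Call $f:N\cap B(p)\to W$ a \textit{$p$-cocycle} if $f(yz)=f(y)+yf(z)$ whenever $|y|+|z|\leq p$. In the rest of the proof, every product to which we apply $\rho$ or $\bar\tau$ has total length below $200r$, so Claim \ref{Linearize} applies to it.

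\begin{claim}\label{Cocycle}
There is a $28r$-cocycle $f$ which agrees with $\bar\tau$ on $A\cap B(28r)$. Moreover, for any $24r$-cocycle $e$ vanishing on $A\cap B(24r)$ there is a unique $v\in W$ such that $e(y)=(y-1)v$ for all $y\in N\cap B(5r)$.
\end{claim}

\begin{proof}
Uniqueness holds because $\Sigma$ fixes no nonzero vector of $W$.

Suppose (i) holds. The operator $\Delta=\sum_{x\in\Sigma}(\rho(x)-1)$ is invertible on $W$, since $\langle\Delta v,v\rangle=-\frac12\sum_x\|xv-v\|^2$. It commutes with $\rho(y)$ for $y\in N\cap B(28r)$, because $[x,y]\in A$. Put
\[
f(y)=\Delta^{-1}\sum_{x\in\Sigma}\bar\tau([x,y]).
\]
The identity $[x,yz]=[x,y]\cdot{}^y[x,z]$ shows that $f$ is a cocycle, and $[x,a]={}^xa\cdot a^{-1}$ shows that it agrees with $\bar\tau$ on $A$. Given $e$, for $x\in\Sigma$ and $y\in N\cap B(5r)$ we have $e(xy)=e([x,y]\cdot yx)=e(yx)$. That is, $(x-1)e(y)=(y-1)e(x)$. Summing over $x$, we can take $v=\Delta^{-1}\sum_xe(x)$.

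Suppose (ii) holds. Choose representatives $\sigma(q)\in B(r)$ of the cosets $q\in N/A$, and put $\alpha(y,q)=y\sigma(q)\sigma(yq)^{-1}\in A$. Then $\alpha(yz,q)={}^y\alpha(z,q)\cdot\alpha(y,zq)$, and $\alpha(a,q)=a$ for $a\in A$. So we can let $f(y)$ be the average over $q$ of $\bar\tau(\alpha(y,q))$. Given $e$, we have
\[
e(y)+y\,e(\sigma(q))=e(\alpha(y,q)\sigma(yq))=e(\sigma(yq)).
\]
So we can let $-v$ be the average of the vectors $e(\sigma(q))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
For $g\in B(r)$, the map $f^g(y)=g\,f(g^{-1}yg)$ is a $24r$-cocycle which agrees with $\bar\tau$ on $A$. By Claim \ref{Cocycle} there is a unique $b(g)\in W$ such that
\[
f^g(y)=f(y)+(y-1)b(g)\qquad\text{for }y\in N\cap B(5r).
\]
If $|g|+|h|\leq r$ and $x\in\Sigma$, then
\[
f^{gh}(x)=g\,f^h(g^{-1}xg)=f^g(x)+(x-1)g\,b(h)=f(x)+(x-1)\big(b(g)+g\,b(h)\big).
\]
Hence $b(gh)=b(g)+g\,b(h)$. So sending $g$ to the motion $v\mapsto gv+b(g)$ defines an $r$-local homomorphism from $G$ to the isometry group of $W$. By rigidity, its values lie in a finite group.

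For $a\in A\cap B(r)$ and $x\in\Sigma$ we have $f^a(x)=f(a^{-1}xa)=f(x)+(x-1)\bar\tau(a)$. Thus $a$ acts as the translation by $\bar\tau(a)$, which must therefore be $0$. This means that $\tau(a)\in V_k$, so $\tau({}^xa)=\tau(a)$ and $\chi({}^xa)=\chi(a)$ for all $x\in\Sigma$. These elements $a$ generate $A$, and $\Sigma$ generates $N$, so $\chi$ is $N$-invariant.
\end{proof}

By a theorem of Glasby \cite{Gl}, the derived length $h$ of a solvable group of order $\leq2^L$ is at most $3\log_2L+9$. So
\begin{equation}\label{Derived}
4^h=O(L^6).
\end{equation}

\begin{lemma}\label{Descent}
Let $G$ be rigid, let $r\geq L$, and let $R\neq1$ be a solvable, $r$-generated normal subgroup such that $\ell(R/R')\leq\lambda$ in $G/R'$. Then the last nontrivial term $A$ of the derived series of $R$ satisfies $\ell(A)=O(L^7(\lambda+L^4r))$.
\end{lemma}

\begin{proof}
Let $R_i$ be the $i$th derived subgroup of $R$. Put $Y_0=R\cap B(r)$ and $Y_{i+1}=\{{}^g[x,y];x,y\in Y_i,|g|\leq L\}$. By Lemma \ref{Short}, $Y_i$ generates $R_i$, and $\ell(Y_i)\leq(2\cdot4^i-1)r$. Let $\lambda_i$ be the largest length in $G/R_{i+1}$ of a power of an element of $Y_i$, so that $\lambda_0\leq\lambda$.

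Given $x,y\in Y_i$ and $n\in\Z$, choose $z\in x^nR_{i+1}$ with $|z|\leq\lambda_i$. The group $R_i/[R_{i+1},R_i]$ is nilpotent of class $\leq2$, so
\[
({}^g[x,y])^n\equiv{}^g[z,y]\pmod{[R_{i+1},R_i]}.
\]
By case (i) of Proposition \ref{Key}, applied in $G/R_{i+2}$, the elements of $[R_{i+1},R_i]$ have length $O(L^44^ir)$ in that quotient. Thus $\lambda_{i+1}\leq2\lambda_i+O(L^44^ir)$, which gives $\lambda_i=O(4^i(\lambda+L^4r))$. If $A=R_i$, then $A$ is abelian and generated by at most $L$ elements of $Y_i$. So $\ell(A)\leq L\lambda_i$, and we conclude by (\ref{Derived}).
\end{proof}

\begin{cor}\label{Solvable}
If $G$ is solvable and rigid, then $\ell(G)=O(L^{13})$.
\end{cor}

\begin{proof}
If $G\neq1$, then by Lemma \ref{Circle} we can apply Lemma \ref{Descent} with $R=G$, $r=L$ and $\lambda=16L^2$. We get a normal subgroup $A\neq1$ with $\ell(A)=O(L^{12})$. Now $\ell(G)\leq\ell(A)+\ell(G/A)$ and $G/A$ is rigid, so we repeat the argument at most $L$ times.
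\end{proof}

\section{Proof of Theorems \ref{Polylog} and \ref{General}}\label{SGeneral}

We use the following consequences of the classification of finite simple groups. For nonabelian simple $T$, the group $\mathrm{Out}(T)$ is solvable and has order $O(\log|T|)$. If a group has no section isomorphic to $F$, then all its nonabelian simple sections, apart from finitely many isomorphism types depending on $F$, are of Lie type and of rank $O_F(1)$. Among groups with no section isomorphic to $F$, therefore:
\begin{itemize}
\item nonabelian simple groups satisfy $\diam T\leq(\log|T|)^{O_F(1)}$, by \cite{BGT,PS};
\item primitive permutation groups of degree $n$ have order $n^{O_F(1)}$, by \cite{BCP}.
\end{itemize}

\begin{lemma}\label{Kernel}
Let $G$ act transitively on a set $\Omega$ with $|\Omega|\leq L$, and let $T$ be a nonabelian simple normal subgroup which acts trivially. Then some $x\in G$ acts trivially on $\Omega$, does not centralize $T$, and has $|x|\leq2\delta(L)+1$. If $G$ has no section isomorphic to $F$, there is also such an element with $|x|\leq L^{O_F(1)}$.
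\end{lemma}

\begin{proof}
The kernel of the action contains $T$ and is $(2\delta(L)+1)$-generated, which proves the first statement. In the proof of the second, implied constants may depend on $F$.

Let $Z$ be the centralizer of $T$, so that $G/Z\leq\mathrm{Aut}(T)$. A maximal chain of subgroups from $G$ to a point stabilizer gives a rooted tree on which $G$ acts, with levels $\Omega_0,\dots,\Omega_h=\Omega$. The stabilizer of $v\in\Omega_j$, for $j<h$, induces on the $n_j\geq2$ children of $v$ a primitive group of order $p_j=n_j^{O(1)}$, and $\prod n_j\leq L$. Let $U_v$ be the subgroup fixing $v$ and all its children. It contains $T$ and is normal in the stabilizer of $v$.

\medskip
\textit{Short random elements.} The subgroup $U_v\cap TZ=T\times(U_v\cap Z)$ has index $L^{O(1)}$, so it is $L^{O(1)}$-generated. As $\diam T=L^{O(1)}$, there is $\Delta=L^{O(1)}$ such that every coset of every $U_v\cap Z$ meets $B(\Delta)$. Give each $g\in G$ the weight $e^{-|g|/(1000\Delta)}$. The total weights of two right cosets of $U_v\cap Z$ differ by a factor of at most $e^{0.002}$, and each is at least $e^{-0.001}$. Now discard the elements longer than $\Delta'=1000\Delta(L+10)$, whose total weight is at most $e^{-10}$. The weights of any two such cosets still differ by a factor of at most $1.01$.

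Given $x\notin Z$, we will replace $x$ by $[x,{}^gx]$ or by $[g,x]$. For either operation, every coset of $TZ$ contains a coset of $Z$ whose elements $g$ give a result outside $Z$. This is because, in $\mathrm{Aut}(T)$, the subgroup $T$ has trivial centralizer and lies in the group generated by the $T$-conjugates of any nontrivial element. Let $E$ be the union of one such coset of $Z$ from each coset of $TZ$. Then $E$ meets each coset of $T$ exactly once, so a uniform element of $E$ determines a uniform coset of $U_v$. Choose $g\in E\cap B(\Delta')$ with probability proportional to its weight. The result of the operation is always outside $Z$, and for each $v$ the probabilities of the cosets $U_vg$ are within $1\%$ of uniform. Whether ${}^gx$ fixes $v$, and if so how it permutes the children of $v$, depends only on $U_vg$.

\medskip
\textit{Descending one level.} Let $\varepsilon_j(x)$ be the proportion of vertices of $\Omega_j$ moved by $x$, and $u_j(x)$ the proportion of $v\in\Omega_j$ with $x\in U_v$. We can achieve each of the following with one operation, keeping $x\notin Z$.
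\begin{enumerate}
\item \textit{Replace $\varepsilon_j$ by at most $3.03\,\varepsilon_j^2$.} The support of a commutator of two permutations is at most three times as large as the intersection of their supports. So the expectation of $\varepsilon_j([x,{}^gx])$ is at most $3.03\,\varepsilon_j(x)^2$.

\item \textit{If $\varepsilon_j\leq10^{-4}$, obtain $\varepsilon_j\leq10^{-3}$ and $u_j\geq\frac1{2p_j}$.} Passing to $[g,x]={}^gx\cdot x^{-1}$ at most doubles $\varepsilon_j$. By Cauchy-Schwarz, two independent uniform conjugates of $x$ fix a given vertex and agree on its children with probability at least $(1-\varepsilon_j)^2/p_j$. So the expectation of $u_j([g,x])$ is at least $0.99(1-\varepsilon_j)^2/p_j$.

\item \textit{If $\varepsilon_j\leq10^{-3}$ and $0<u_j<\frac34$, multiply $u_j$ by at least $1.1$ and keep $\varepsilon_j\leq10^{-3}$.} Let $\xi$ be the proportion of $v\in\Omega_j$ such that one of $x,{}^gx$ lies in $U_v$ and the other one fixes $v$. Then $u_j([x,{}^gx])\geq\xi$. We always have $\xi\leq2u_j$, and the expectation of $\xi$ is at least $0.99\,u_j(2-2\varepsilon_j-u_j)\geq1.23\,u_j$. So $\xi\geq1.1\,u_j$ with probability $>0.1$. By the first item and Markov's inequality, $\varepsilon_j([x,{}^gx])>10^{-3}$ with probability $<0.01$.
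\end{enumerate}
If $\varepsilon_j\leq\frac14$, then five operations of the first kind, one of the second kind and $O(\log n_j)$ of the third kind give $u_j\geq\frac34$, and hence $\varepsilon_{j+1}\leq\frac14$.

Start with any $x\in S\setminus Z$, for which $\varepsilon_0=0$. After $O(\log L)$ operations we have $\varepsilon_h\leq\frac14$. After $O(\log L)$ more of the first kind we have $\varepsilon_h<\frac1L$, so that $x$ acts trivially on $\Omega$. Each operation replaces $|x|$ by at most $4|x|+4\Delta'$, so the final length is $L^{O(1)}$.
\end{proof}

Let $q=2\delta(L)+1$. When we deal only with groups with no section isomorphic to $F$, we may instead let $q$ be the bound $L^{O_F(1)}$ from Lemma \ref{Kernel}.

\begin{prop}\label{Normal}
If $G$ is rigid and not solvable, then it has a normal subgroup $A\neq1$ with $\ell(A)=O(L^{25}\beta^2q)$, where $\beta=\beta(G)$.
\end{prop}

\begin{proof}
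Let $\overline G$ be the quotient of $G$ by its largest solvable normal subgroup. The socle of $\overline G$ is a product of nonabelian simple groups $T_1,\dots,T_k$, with $1\leq k\leq L$, and it has trivial centralizer.

The normalizer $H$ of $T_1$ in $\overline G$ has index $\leq L$, so it is generated by $H\cap B(2L)$. Apply Lemma \ref{Kernel} to $H$, with this generating set, and to each of its orbits in $\{T_1,\dots,T_k\}$. The normal closure in $H$ of each resulting element contains $T_1$ and acts trivially on the corresponding orbit. So parts (b) and (c) of Lemma \ref{Short} give a nontrivial element of $H$ which normalizes every $T_i$ and whose length in $\overline G$ is $O(L^4q)$.

Lift this element to $G$ without increasing its length, and let $N$ be the perfect group at which the derived series of its normal closure stabilizes. By Lemma \ref{Short} and (\ref{Derived}), $N$ is $O(L^{10}q)$-generated. Its image $\overline N$ in $\overline G$ is nontrivial, since $\overline G$ has no nontrivial solvable normal subgroups. It is a perfect subgroup of $\prod\mathrm{Aut}(T_i)$, so it lies in the socle. Being normal, it is the product of some of the $T_i$.

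We have $\diam\overline N=O(L^4\beta^2)$, by the following argument (cf. \cite{BS}). For any generating set of $\overline N$, the kernel of the projection to each factor is $(2\beta+1)$-generated. Each factor is an intersection of such kernels, so by Lemma \ref{Short}(c) it is $O(L^3\beta)$-generated, and all its elements have length $O(L^3\beta^2)$.

Let $R$ be the kernel of $N\to\overline N$, a solvable normal subgroup of $G$. By the above and Lemma \ref{Short}(a), there is $r\geq L$ with $r=O(L^{14}\beta^2q)$ such that $N$ and $R$ are $r$-generated and every coset of $R$ in $N$ meets $B(r)$. If $R=1$, we take $A=N$.

Otherwise, apply case (ii) of Proposition \ref{Key} in $G/R'$. It shows that the elements of $[R,N]$ have length $O(L^4r)$ in that quotient. Now consider the perfect group $Q=N/[R,N]$. The image of $R$ is central in $Q$, so every commutator in $Q$ is represented by an element of length $\leq4r$. By Frobenius' formula, the number of ways to write $g\in Q$ as a product of $L$ commutators is
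\[
|Q|^{2L-1}\sum_\psi\frac{\psi(g)}{\psi(1)^{2L-1}},
\]
where $\psi$ runs over the irreducible complex characters of $Q$. This is positive, because there are fewer than $2^L$ nontrivial characters and they all have degree $\geq2$. Therefore $\ell(R/R')=O(L^4r)$ in $G/R'$, and Lemma \ref{Descent} gives a normal subgroup $A\neq1$ with $\ell(A)=O(L^{11}r)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Polylog} and \ref{General}]
Apply Lemma \ref{Transfer} to $G=\pi_1(X)$ with $D=2\diam X$, so that $G$ is rigid and $\kappa(X)\leq4(\ell(G)+1)$. The solvable case is then Corollary \ref{Solvable}.

In general, passing to a quotient preserves rigidity and the absence of a section isomorphic to $F$, and it does not increase $\beta$. So we can factor out the subgroups given by Proposition \ref{Normal}, at most $L$ times, until the quotient is solvable. This gives $\ell(G)=O(L^{26}\beta^2q)$. Taking $q=2\delta(L)+1$ proves Theorem \ref{General}. If $G$ has no section isomorphic to $F$, then $\beta=L^{O_F(1)}$ and we can take $q=L^{O_F(1)}$, which proves Theorem \ref{Polylog}.
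\end{proof}

\begin{note}
We used simple connectivity only to control abelian sections, and bounded the nonabelian simple factors by their worst-case diameters. The following special case of Babai's conjecture is necessary for a bound $\kappa(X)\leq L^C$ to hold in general, and our methods do not decide it.
\end{note}

\begin{question}
Is $\ell(T)\leq(\log|T|)^C$ for every nonabelian finite simple group $T$ and every generating set with respect to which $T$ is presented by relations of length at most $3$?
\end{question}

\end{document}
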